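\documentclass[11pt,letterpaper]{article}
\usepackage{mathpazo,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Conv}{\mathsf{Conv}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\TarH}{T\!H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fc}{\trianglelefteq}

\title{A Spectral Theorem for Lattices and the Tarski Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a spectral theorem and a multiplicative ergodic theorem for order-continuous homogeneous maps of weighted lattices of finite rank, with no assumption of linearity, distributivity or modularity. Such a map has finitely many real eigenvalues attached to a canonical invariant flag, a complete system of eigenvectors, and a min--max principle; the flag and the eigenvalues persist for integrable stationary random products. This gives the Tarski Laplacian a spectrum in every degree, whose gap is the exact rate of harmonic flow. For an ordinary lattice sheaf on a periodic network the eigenvalues are rational, and they give the number of iterations needed to resolve a front up to an additive constant.
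\end{abstract}

\section{Introduction}

Ghrist and Riess \cite{GR} attached to a cellular sheaf of lattices a \emph{Tarski Laplacian} $L$, and showed that in degree zero the equilibria of the harmonic flow $\id\wedge L$ are the global sections. This is the analogue of the kernel of the Hodge Laplacian. The present paper supplies the rest of the spectrum. It responds to two questions raised in \cite[\S3.4]{GR}: how many iterations the flow needs, and what an eigenvalue or eigenvector of a lattice endomorphism should be.

Eigenvalues require scalars, so we work with lattices on which $\R$ acts by shifts $x\mapsto x+t$. The filtrations of any lattice of finite height form such a lattice, as do max-plus vectors and the symmetric convex subsets of a vector space. We show that an order-continuous map $T$ commuting with the shifts has a canonical flag $a_0\prec\dots\prec a_r$ of fixed, shift-invariant elements, and numbers $\lambda_1>\dots>\lambda_r$, such that
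\[
 a_i\wedge\bigl(o+n(\lambda_i-\eps)\bigr)\ \preceq\ T^n o\ \preceq\ a_{i-1}\vee\bigl(o+n(\lambda_i+\eps)\bigr)
\]
for all $i$, every $\eps>0$ and all large $n$. Here $o$ is a reference element, such as the unit ball. The same holds for random products.

\subsection{Contributions}

\begin{enumerate}
\item In \S\ref{sec:background}, we introduce three axioms for a weighted lattice to have \define{finite rank}. They force every bounded Galois connection, and so every Tarski Laplacian built from such connections, to be order-continuous.
\item In \S\ref{sec:MET}, we prove the main result, Theorem \ref{thm:MET}: a multiplicative ergodic theorem on every such lattice. The flag form of Oseledets' theorem is a special case.
\item In \S\ref{sec:eigen} and \S\ref{sec:minmax}, we show that a single map has a complete system of eigenvectors, and we prove a Courant--Fischer formula for each eigenvalue.
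\item In \S\ref{sec:flow}, we apply this to harmonic flow. The flag consists of Tarski cohomology classes, the eigenvalue zero detects harmonic cochains, and the spectral gap is the rate of convergence. Randomly switching networks are treated in \S\ref{sec:gossip}.
\item In \S\ref{sec:delay} and \S\ref{sec:periodic}, we return to unweighted sheaves with stalks of finite height. Over a graph $X$, such a sheaf has a piecewise linear spectrum parametrized by $H^1(X;\R)$. This spectrum gives iteration counts on infinite cyclic covers, with an explicit error.
\end{enumerate}
Table \ref{table} in \S\ref{sec:summary} collects the main instances.

\subsection{Motivations}

For sheaves of inner product spaces, the spectrum of the Laplacian controls diffusion and consensus \cite{HG}. Lattice-valued diffusion has since been extended to gossip protocols \cite{RG}, to max-plus stalks \cite{RMZ}, and to quantale-enriched stalks \cite{GLNR}. In \cite{RMZ} the distance between successive iterates is shown to converge, and some agents are observed to drift to $-\infty$ while others settle. In \cite{GLNR} the flow is shown to converge in order under a continuity hypothesis, with fixed point theory standing in for a spectral theorem. A spectrum says which part of the data settles, which part decays, and how fast.

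Much is known for order-preserving, additively homogeneous (\emph{topical}) maps of $\R^d$. Piecewise affine ones have invariant half-lines, by Kohlberg \cite{Koh}, and the top growth rate has a Collatz--Wielandt formula \cite{GG}. In general $T^nx/n$ need not converge \cite{GK}, so some continuity at infinity is needed. The closest precedent for our work is due to Bousch and Mairesse \cite{BM}. They proved that \emph{uniformly topical} maps of $\R^d$ have a spectral vector, related it to fixed points at infinity, and proved a multiplicative ergodic theorem for them. The idea of locating the spectrum at infinity is theirs. For monotone cellular automata with finitely many, totally ordered states, the front speeds were determined by Gal'perin \cite{Gal}.

These results concern finitely many coordinates, so the lattice at infinity is finite and distributive. The lattices of subspaces studied in \cite{GR} are neither. For them the model is Oseledets' theorem \cite{Ose}, which concerns linear maps. Its nonlinear extension by Karlsson and Margulis \cite{KM} needs a uniformly convex metric, whereas the metric attached to an order is of $\ell^\infty$ type. Gou\"ezel and Karlsson \cite{GoK} treat all metric spaces, and obtain one metric functional realizing the rate of escape. Theorem \ref{thm:MET} gives the whole spectrum and its flag from order alone.

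Besides Kingman's theorem, the proof borrows three classical devices: the backward recursion of Loynes \cite{Loy}, the charging of rare bad times to an integrable function as in \cite{KW}, and the construction of a filtration by slopes as in \cite{HN}.

\section{Background}\label{sec:background}

Lattices are ordered by $\preceq$ and have bottom $\bot$ and top $\top$. We write $x_k\uparrow x$ for an increasing sequence with join $x$, and $x_k\downarrow x$ dually.

\subsection{Weighted Lattices}

A \define{weighted lattice} is a complete lattice $M$ with an action $x\mapsto x+t$ of $\R$ by order automorphisms such that
\[
 x=\bigvee_{t>0}(x-t)=\bigwedge_{t>0}(x+t).
\]
This is the max-plus case of the notion used in \cite{Mar,GLNR}. The \define{core} and \define{support} of $x$ are
\[
 x^\flat=\bigwedge_{t\in\R}(x+t),\qquad x^\sharp=\bigvee_{t\in\R}(x+t),
\]
and we say that $x$ has \define{ends} $(x^\flat,x^\sharp)$. Both lie in the \define{horizon} $M_\infty$, the sublattice of elements fixed by all shifts. A \define{gauge} is an element with ends $(\bot,\top)$.

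\begin{definition}
A weighted lattice $M$ has \define{finite rank} if the following hold.
\begin{itemize}
\item[(R1)] $M$ has a gauge $o$, and $M_\infty$ has finite height $h$.
\item[(R2)] If $x_k\uparrow x$, then $x_k\wedge y\uparrow x\wedge y$. If $x_k\downarrow x$, then $x_k\vee y\downarrow x\vee y$.
\item[(R3)] Let $\eps>0$. If $x_k\downarrow x\preceq y$ and $x_1\preceq y^\sharp$, then $x_k\preceq y+\eps$ for large $k$. If $x_k\uparrow x\succeq y$ and $x_1\succeq y^\flat$, then $x_k\succeq y-\eps$ for large $k$.
\end{itemize}
\end{definition}

Axiom (R3) is a form of Dini's theorem. The axioms pass to finite products. They are also preserved by reversing both the order and the sign of the action, which is what we mean by \emph{duality}.

\begin{example}[Filtrations]\label{ex:fil}
Let $\Lambda$ be any lattice of finite height $h$. Let $\Fil(\Lambda)$ consist of the order-reversing maps $x:\R\to\Lambda$ with $x(t)=\bigwedge_{s<t}x(s)$, and put $(x+s)(t)=x(t-s)$. These are step functions with at most $h$ jumps. The horizon is $\Lambda$, and the ends of $x$ are its values near $+\infty$ and $-\infty$. As gauge take $o(t)=\top$ for $t\le0$ and $o(t)=\bot$ for $t>0$.

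Meets and finite joins are pointwise. A monotone sequence is eventually constant at each $t$, and its limit takes that eventual value for all but finitely many $t$. This gives (R2). For the first half of (R3), choose a point $t_j'\in(t_j,t_j+\eps)$ after each jump $t_j$ of $y$ and before the next. For large $k$ we have $x_k(t_j')\preceq y(t_j')$ for all $j$. Together with $x_k\preceq y^\sharp$, this gives $x_k\preceq y+\eps$. The other half is symmetric. If $\Lambda$ is Boolean, then $\Fil(\Lambda)=[-\infty,\infty]^h$.
\end{example}

\begin{example}[Convex sets]\label{ex:conv}
Let $V$ be a Euclidean space. Let $\Conv(V)$ be the lattice of nonempty closed convex sets $K=-K$, on which $t$ acts by $K\mapsto e^tK$. Meets are intersections and joins are closed convex hulls. The horizon is the subspace lattice $\Gr(V)$. The core of $K$ is the largest subspace it contains, and its support is its span. As gauge take the unit ball. Then $a\vee(o+t)$ is the set of points within distance $e^t$ of the subspace $a$.

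By polarity it suffices to check (R2) and (R3) when $K_k\uparrow K$. The spans stabilize, after which the relative interiors of the $K_k$ increase to the relative interior of $K$. So for compact $C\subseteq K$, the set $e^{-\eps}C$ lies in some $K_k$. Taking $C$ to be a point gives (R2). Every element is the join of its core and a compact set, which gives (R3).
\end{example}

From now on all weighted lattices have finite rank and a chosen gauge $o$.

\subsection{Operators and Connections}

An \define{operator} is an order-preserving map $T$ of weighted lattices which satisfies $T(x+t)=Tx+t$ and preserves limits of monotone sequences. It need not preserve finite meets or joins. An operator maps horizon to horizon and commutes with $\flat$ and $\sharp$. By (R2), the maps $\wedge,\vee:M\times M\to M$ are operators. Hence operators are closed under composition, shifts, and finite meets and joins.

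For $a\preceq b$ in $M_\infty$, it follows that
\[
 D_{ab}=a\vee(b\wedge o)\ \preceq\ U_{ab}=b\wedge(a\vee o)
\]
both have ends $(a,b)$. Write $[x:y]=\inf\{t: x\preceq y+t\}$. The infimum is attained when it is real. This quantity satisfies the triangle inequality, and $[Tx:Ty]\le[x:y]$.

\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}
\item If $x^\flat\preceq y^\flat$ and $x^\sharp\preceq y^\sharp$, then $x\preceq y+C$ for some $C\in\R$.
\item If $x$ and $y$ have the same ends $a\prec b$, then $[x:y]$ is real and $[x:x]=0$.
\item If $a,b\in M_\infty$ and $a\wedge(o+t)\preceq b\vee o$ for arbitrarily large $t$, then $a\preceq b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply (R3) to $x-k\downarrow x^\flat$. For (2), the value $-\infty$ would give $x\preceq a$, and so $b\preceq a$. Then $[x:x]\le0$ and $[x:x]\le2[x:x]$ give $[x:x]=0$. In (3) we obtain $a=(a\wedge o)^\sharp\preceq b\vee o$, and then $a\preceq(b\vee o)^\flat=b$.
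\end{proof}

A \define{bounded connection} $M\to M'$ is a Galois connection $(f_\bullet,f^\bullet)$ commuting with the shifts, such that $f_\bullet o\preceq o'+C$ for some $C$. Examples are any Galois connection $\Lambda\to\Lambda'$, applied pointwise to filtrations and followed by a shift; any max-plus matrix with entries in $[-\infty,\infty)$; and any linear map, acting on convex sets by closed image and preimage.

\begin{lemma}\label{lem:connection}
Both adjoints of a bounded connection are operators.
\end{lemma}
\begin{proof}
The map $f_\bullet$ preserves all joins. Let $x_k\downarrow x$. For any $K$ the element $x\vee(o-K)$ has support $\top$, so (R3) gives $x_k\preceq(x\vee(o-K))+\eps$ for large $k$. Therefore
\[
 \bigwedge_k f_\bullet x_k\preceq\bigl(f_\bullet x\vee(o'+C-K)\bigr)+\eps .
\]
Let $K\to\infty$, using (R2), and then let $\eps\to0$. The case of $f^\bullet$ is dual, since $f^\bullet o'\succeq o-C$.
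\end{proof}

\subsection{Cellular Sheaves}\label{sec:sheaves}

Let $X$ be a finite cell complex. A \define{weighted sheaf} $\F$ is a functor from the face poset of $X$ to weighted lattices and bounded connections. Taking horizons gives a sheaf $\F_\infty$ of lattices of finite height. On $C^k(X;\F)=\prod_{\dim\sigma=k}\F_\sigma$, the \define{Tarski Laplacian} of \cite{GR} is
\[
 (L_kx)_\sigma=\bigwedge_{\tau\in\delta\sigma}(\F_{\sigma\fc\tau})^\bullet\Bigl(\bigwedge_{\sigma'\in\partial\tau}(\F_{\sigma'\fc\tau})_\bullet\,x_{\sigma'}\Bigr),
\]
where $\partial$ and $\delta$ denote faces and cofaces of codimension one. The \define{harmonic flow} is the iteration of $\Phi=\id\wedge L_k$, and the \define{Tarski cohomology} $\TarH^k(X;\F)$ is the set of fixed points of $\Phi$. For $k=0$ these are the global sections \cite[Theorem 3.1]{GR}.

By Lemma \ref{lem:connection}, $L_k$ and $\Phi$ are operators, and so are the up- and down-Laplacians of \cite[\S4.4]{GR}. Each restricts on the horizon to the corresponding map for $\F_\infty$.

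\subsection{Cocycles}

Let $\theta$ be an invertible ergodic transformation of a probability space $(\Omega,\Prob)$. A \define{cocycle} is a family of operators $T_\omega:M\to M$. Put $T^n_\omega=T_{\theta^{n-1}\omega}\cdots T_{\theta\omega}T_\omega$. For $x:\Omega\to M$, we write $T^nx$ for the map $\omega\mapsto T^n_\omega x(\omega)$.

We assume that $M$ carries a countably generated $\sigma$-algebra for which the order, the shifts, countable meets and joins, and $(\omega,x)\mapsto T_\omega x$ are measurable. For $\Conv(V)$ one uses the usual $\sigma$-algebra on closed sets \cite[Ch.~14]{RW}. For $\Fil(\Lambda)$ with $\Lambda$ countable, one uses the evaluations at rational points. When $\Omega$ is a point, no measurability is assumed.

An \define{invariant element} is a measurable map $a:\Omega\to M_\infty$ with $Ta=a\circ\theta$, taken up to null sets. If $a\preceq b$ are invariant, the event $\{a=b\}$ is forward invariant and so has probability $0$ or $1$. Thus chains of invariant elements have length at most $h$.

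\begin{definition}
The cocycle is \define{integrable} if for each invariant $a$ there is an integrable $W:\Omega\to[0,\infty)$ with
\[
 T(a\vee o)\preceq(Ta\vee o)+W,\qquad T(a\wedge o)\succeq(Ta\wedge o)-W .
\]
\end{definition}

A single operator is always integrable, by Lemma \ref{lem:compare}(1). For invariant $a\preceq b$, integrability and monotonicity give an integrable $W\ge0$ with
\begin{equation}\label{eq:onestep}
 TU_{ab}\preceq U_{ab}\circ\theta+W,\qquad TD_{ab}\succeq D_{ab}\circ\theta-W .
\end{equation}

\begin{theorem}[Kingman \cite{Kin}]
Let $\alpha_n$ be real random variables with $\alpha_{n+m}\le\alpha_n+\alpha_m\circ\theta^n$ and $\E\alpha_1^+<\infty$. Then $\alpha_n/n$ converges almost surely to $\inf_n\E\alpha_n/n\in[-\infty,\infty)$. If the limit is finite, the convergence also holds in $L^1$.
\end{theorem}

\section{The Spectrum}

Throughout this section $T$ is an integrable cocycle.

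\subsection{Exponents and Their Properties}

For invariant elements $a\prec b$, put
\[
 \alpha_n^{ab}=[T^nU_{ab}:U_{ab}\circ\theta^n],\qquad
 \beta_n^{ab}=-[D_{ab}\circ\theta^n:T^nD_{ab}].
\]
The sequences $\alpha_n^{ab}$ and $-\beta_n^{ab}$ are subadditive, and their first terms are at most $W$. Kingman's theorem defines the \define{upper} and \define{lower exponents}
\[
 \lambda^+(a,b)=\lim\alpha_n^{ab}/n,\qquad\lambda^-(a,b)=\lim\beta_n^{ab}/n .
\]
By convention $\lambda^+(a,a)=-\infty$ and $\lambda^-(a,a)=+\infty$.

\begin{lemma}\label{lem:frame}
Let $a\prec b$ be invariant. For any measurable $x$ with ends $(a,b)$,
\[
 \tfrac1n[T^nx:x\circ\theta^n]\to\lambda^+(a,b),\qquad-\tfrac1n[x\circ\theta^n:T^nx]\to\lambda^-(a,b)
\]
in probability. Moreover $\lambda^-(a,b)\le\lambda^+(a,b)$, and both are real.
\end{lemma}
\begin{proof}
Replacing $U_{ab}$ by $x$ changes $\alpha^{ab}_n$ by at most $R+R\circ\theta^n$, where $R=\max\{[x:U_{ab}],[U_{ab}:x]\}$ is finite. Since $R\circ\theta^n/n\to0$ in probability, the first limit follows. The second is dual. The triangle inequality gives $[T^nx:x\circ\theta^n]+[x\circ\theta^n:T^nx]\ge0$, so $\lambda^-\le\lambda^+$. Finally $\lambda^+\le\E W$ and $\lambda^-\ge-\E W$.
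\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
For invariant elements $a\preceq b\preceq c$,
\begin{align*}
 \lambda^+(a,b)&\le\lambda^+(a,c)\le\max\{\lambda^+(a,b),\lambda^+(b,c)\},\\
 \lambda^-(b,c)&\ge\lambda^-(a,c)\ge\min\{\lambda^-(a,b),\lambda^-(b,c)\}.
\end{align*}
\end{lemma}
\begin{proof}
We may assume $a\prec b\prec c$, and by duality we prove only the first line. Since $U_{ab}=b\wedge U_{ac}$, we have $\alpha_n^{ab}\le\alpha_n^{ac}$. This gives the left inequality.

For the right inequality we pull the two layers apart. For $K\in\mathbb N$ let
\[
 w_K=U_{ac}\wedge(U_{bc}-K),\qquad\gamma_{n,K}=[T^nw_K:w_K\circ\theta^n].
\]
The element $w_K$ has ends $(a,c)$, and $w_K\downarrow U_{ac}\wedge b=U_{ab}$ as $K\to\infty$. Since $w_K\preceq U_{bc}-K$ and $w_K\preceq U_{ac}$,
\begin{equation}\label{eq:gamma}
 \gamma_{n,K}\le\max\bigl\{[T^nw_K:U_{ac}\circ\theta^n],\,\alpha_n^{bc}\bigr\}\le\max\{\alpha_n^{ac},\alpha_n^{bc}\}.
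\end{equation}
The last bound is integrable and independent of $K$. For fixed $K$ the sequence $\gamma_{n,K}$ is subadditive. So Kingman's theorem and Lemma \ref{lem:frame} give $\lambda^+(a,c)\le\E\gamma_{n,K}/n$ for all $n$ and $K$.

Now fix $n$. As $K\to\infty$,
\[
 T^nw_K\downarrow T^nU_{ab}\preceq U_{ac}\circ\theta^n+\alpha_n^{ab}.
\]
The right side has support $c\circ\theta^n$, which bounds the whole sequence. By (R3) and \eqref{eq:gamma}, $\limsup_K\gamma_{n,K}\le\max\{\alpha_n^{ab},\alpha_n^{bc}\}$. Fatou's lemma now yields
\[
 \lambda^+(a,c)\le\tfrac1n\,\E\max\{\alpha_n^{ab},\alpha_n^{bc}\}.
\]
Let $n\to\infty$ and use convergence in $L^1$.
\end{proof}

\subsection{Reflection at a Barrier}

The horizon carries no compactness assumption, so invariant elements must be constructed directly. We run the cocycle against a barrier moving at speed $s$ and record the part that escapes. Given invariant $a\prec b$ and $s\in\R$, write $D=D_{ab}$ and define
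\begin{equation}\label{eq:reflect}
 z_0=D,\qquad z_{k+1}\circ\theta=(D\circ\theta)\vee(Tz_k-s).
\end{equation}
By induction the $z_k$ increase and have ends $(a,b)$. Let $u=\bigvee_kz_k$ and $m=u^\flat$.

\begin{lemma}\label{lem:reflect}
The element $m$ is invariant, with $a\preceq m\preceq b$. Moreover:
\begin{enumerate}
\item $u$ has ends $(m,b)$ and $Tu\preceq u\circ\theta+s$, so $\lambda^+(m,b)\le s$;
\item if $m=b$, then $\lambda^-(a,b)\ge s$, with strict inequality when $\Omega$ is a point.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $D\preceq u\preceq b$, and continuity gives $u\circ\theta=(D\circ\theta)\vee(Tu-s)$. Taking cores, $m\circ\theta=Ta\vee Tm=Tm$. Part (1) follows from Lemma \ref{lem:frame}.

For (2), let $G_k$ be the event $\{Tz_k-s\succeq D\circ\theta\}$. We claim that for all $k$ and $s$,
\begin{equation}\label{eq:bad}
 \lambda^-(a,b)\ge s-\int_{\Omega\setminus G_k}(W+|s|)\,d\Prob .
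\end{equation}
Replacing $T$ by $T-s$ and $W$ by $W+|s|$, we may take $s=0$. Put $x_n=T^nD$ and $\ell_n=\min_{0\le j\le n}\beta_j^{ab}$. Then
\begin{equation}\label{eq:dominate}
 x_n\succeq z_j\circ\theta^n+\ell_n\qquad(0\le j\le n).
\end{equation}
For $j=0$ this follows from the definition of $\beta_n^{ab}$. If it holds for $(j,n)$, then $x_{n+1}$ lies above both $(Tz_j)\circ\theta^n+\ell_{n+1}$ and $D\circ\theta^{n+1}+\ell_{n+1}$, so it holds for $(j+1,n+1)$.

Suppose $n\ge k$ and $\theta^n\omega\in G_k$. Applying the cocycle to \eqref{eq:dominate} with $j=k$ gives $x_{n+1}\succeq D\circ\theta^{n+1}+\ell_n$. Hence $\ell_{n+1}=\ell_n$. At every other time, \eqref{eq:onestep} gives $\ell_{n+1}\ge\ell_n-W\circ\theta^n$. Since $\beta_n^{ab}\ge\ell_n$, Birkhoff's theorem proves \eqref{eq:bad}.

If $m=b$, then $u=b$, and so $Tz_k-s\uparrow b\circ\theta$. By (R3), almost surely
\begin{equation}\label{eq:margin}
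 Tz_k-s\succeq D\circ\theta+1\qquad\text{for large }k.
\end{equation}
Thus the $G_k$ increase to a set of full measure, and \eqref{eq:bad} gives $\lambda^-(a,b)\ge s$.

If $\Omega$ is a point, fix $k$ as in \eqref{eq:margin} and raise $s$ by $\delta=1/(k+1)$. By induction the new $z_k$ lies above the old $z_k-k\delta$. So the new $G_k$ is still all of $\Omega$, and \eqref{eq:bad} gives $\lambda^-(a,b)\ge s+\delta$.
\end{proof}

\begin{lemma}[Cutting]\label{lem:cut}
For invariant $a\prec b$ and $s\in\R$, there is an invariant $c$ with $a\preceq c\preceq b$ and
\[
 \lambda^-(a,c)\ge s\ge\lambda^+(c,b).
\]
\end{lemma}
\begin{proof}
Choose $c$ minimal among the invariant elements between $a$ and $b$ with $\lambda^+(c,b)\le s$; note that $b$ is one of them. If $c=a$ we are done. Otherwise apply Lemma \ref{lem:reflect} to $(a,c)$. The resulting $m$ has $\lambda^+(m,c)\le s$, and hence $\lambda^+(m,b)\le s$ by gluing. Minimality forces $m=c$, so $\lambda^-(a,c)\ge s$.
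\end{proof}

\subsection{A Multiplicative Ergodic Theorem}\label{sec:MET}

Call an invariant pair $a\prec b$ \define{pure of exponent} $\lambda$ if $\lambda^-(a,b)=\lambda^+(a,b)=\lambda$.

\begin{theorem}\label{thm:MET}
Let $T$ be an integrable cocycle on a weighted lattice of finite rank, and let $p\prec q$ be invariant. There are unique invariant elements and real numbers
\[
 p=a_0\prec a_1\prec\dots\prec a_r=q,\qquad\lambda_1>\dots>\lambda_r,
\]
with the following property. For almost every $\omega$, every $x$ with ends $(p(\omega),q(\omega))$, every $\eps>0$ and every $i$,
\begin{equation}\label{eq:sandwich}
 a_i(\theta^n\omega)\wedge\bigl(o+n(\lambda_i-\eps)\bigr)\preceq T^n_\omega x\preceq a_{i-1}(\theta^n\omega)\vee\bigl(o+n(\lambda_i+\eps)\bigr)
\end{equation}
for all large $n$. Each pair $(a_{i-1},a_i)$ is pure of exponent $\lambda_i$, and
\begin{equation}\label{eq:exponents}
 \lambda^-(p,a_i)=\lambda_i=\lambda^+(a_{i-1},q).
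\end{equation}
\end{theorem}
\begin{proof}
We first join $p$ to $q$ by a chain of pure pairs with nonincreasing exponents. Use induction on the greatest length of a chain of invariant elements from $p$ to $q$. If $(p,q)$ is pure there is nothing to do. Otherwise cut at some $s$ with $\lambda^-(p,q)<s<\lambda^+(p,q)$. The resulting $c$ is neither $p$ nor $q$, so the inductive hypothesis applies to $(p,c)$ and $(c,q)$. By Lemma \ref{lem:glue}, the last exponent in the first chain is at least $\lambda^-(p,c)\ge s$, and the first exponent in the second chain is at most $\lambda^+(c,q)\le s$. Concatenate the two chains.

Adjacent pure pairs with the same exponent glue to a pure pair. After merging them the exponents decrease strictly, and Lemma \ref{lem:glue} gives \eqref{eq:exponents}. By Lemma \ref{lem:compare}(1), there is $C=C(\omega,x)$ with
\[
 D_{pa_i}(\omega)-C\preceq x\preceq U_{a_{i-1}q}(\omega)+C .
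\]
Apply $T^n_\omega$ and use \eqref{eq:exponents} to obtain \eqref{eq:sandwich}.

For uniqueness, suppose $(a_j',\lambda_j')$ also satisfies \eqref{eq:sandwich}. For $s$ not among either list of exponents, let $A(s)=a_i$, where $i$ is the number of exponents $\lambda_l$ exceeding $s$. Define $A'(s)$ likewise. It suffices by symmetry to show $A(s)\preceq A'(s)$. We may assume $A(s)\ne p$ and $A'(s)\ne q$, so that $A(s)=a_i$ and $A'(s)=a'_{j-1}$ with $\lambda_i>s>\lambda'_j$. By \eqref{eq:sandwich}, there is $\delta>0$ such that, almost surely,
\[
 a_i\wedge(o+\delta n)\preceq a'_{j-1}\vee o
\]
holds at $\theta^n\omega$ for large $n$. Since $\theta$ preserves $\Prob$, it holds at $\omega$ with probability tending to $1$. Lemma \ref{lem:compare}(3) gives $a_i\preceq a'_{j-1}$.
\end{proof}

We call $(a_i)$ the \define{spectral flag} and $(\lambda_i)$ the \define{spectrum} of $T$ on $(p,q)$.

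There is a canonical choice of the pair. The sequences $T^n_{\theta^{-n}\omega}\bot$ and $T^n_{\theta^{-n}\omega}\top$ are monotone in $M_\infty$, so they stabilize, at the least and greatest invariant elements $p$ and $q$. Hence, with probability tending to $1$, the image of every gauge under $T^n_\omega$ has ends $(p(\theta^n\omega),q(\theta^n\omega))$. Either $p=q$ and these orbits reach $p$ in finite time, or \eqref{eq:sandwich} holds for every gauge $x$.

Here is a consequence that does not mention lattices. The $k$th \define{width} of a bounded set in $V$ is the least $\rho$ such that the set lies within distance $\rho$ of a subspace of dimension $k-1$. The widths of an ellipsoid are its semi-axes.

\begin{corollary}\label{cor:linear}
Let $A_1(\omega),\dots,A_m(\omega)$ be linear maps of $V$, with $A_1$ invertible. Suppose $\log^+\|A_1^{-1}\|$ and all $\log^+\|A_j\|$ are integrable. Then each of the following has an almost sure, nonrandom exponential growth rate:
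\begin{enumerate}
\item every width of the union of the images of the unit ball under all products $A_{j_n}(\theta^{n-1}\omega)\cdots A_{j_1}(\omega)$;
\item every eigenvalue of $\Psi_{\theta^{n-1}\omega}\cdots\Psi_\omega(I)$, where $\Psi_\omega(P)=\sum_jA_j(\omega)PA_j(\omega)^{\mathsf T}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), let $TK=\bigvee_jA_jK$ on $\Conv(V)$; taking convex hulls does not change widths. For (2), define $T$ on support functions by $h_{TK}(\eta)^2=\sum_jh_K(A_j^{\mathsf T}\eta)^2$. This acts as $\Psi$ on ellipsoids. It is an operator because monotone limits in $\Conv(V)$ are pointwise limits of support functions. For decreasing sequences this follows from (R3), as in Lemma \ref{lem:connection}.

In both cases $Ta$ is the span of the $A_ja$. For invariant $a$ the dimension cannot decrease along orbits, so it is constant, and $Ta=A_1a$. The cocycle is therefore integrable, with $W=\log^+\sum_j\|A_j\|+\log^+\|A_1^{-1}\|$. Apply Theorem \ref{thm:MET} to $(\bot,\top)$. For $\dim a_{i-1}<k\le\dim a_i$, \eqref{eq:sandwich} places the $k$th width of $T^no$ between $e^{n(\lambda_i-\eps)}$ and $e^{n(\lambda_i+\eps)}$.
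\end{proof}

For $m=1$ this recovers the Lyapunov exponents and the fast flag of Oseledets \cite{Ose}. Two examples on $[-\infty,\infty]^d$ show how the general case differs from the linear one.

\begin{example}
The spectrum cannot be read from a composition series. Let
\[
 T(x_1,x_2)=\bigl(\max\{x_1-1,x_2\},\ \min\{x_2+1,x_1\}\bigr).
\]
The element $a=(\infty,-\infty)$ is fixed. The pairs $(\bot,a)$ and $(a,\top)$ are pure, with exponents $-1$ and $1$. Yet $T(0,0)=(0,0)$, so the spectrum on $(\bot,\top)$ is $\{0\}$.
\end{example}

\begin{example}
Integrability of $To$ alone is not enough. Let
\[
 T_\omega x=\bigl(x_1+1,\ x_2-1,\ \operatorname{median}\{x_1,x_2,x_3+R(\omega)\}\bigr),
\]
where the $R\circ\theta^n$ are independent Cauchy variables. Then $T_\omega o=(1,-1,0)$. For any open interval $J\subset(-1,1)$, the third coordinate of $T^{n+1}o$ lies in $nJ$ with conditional probability at least $c_J/n$. By the conditional Borel--Cantelli lemma, every point of $[-1,1]$ is a limit point of $(T^no)_3/n$. This is incompatible with \eqref{eq:sandwich}.
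\end{example}

\subsection{Eigenvectors}\label{sec:eigen}

For the rest of this section $T$ is a single, arbitrary operator, and $p\prec q$ are fixed points of $T$ in $M_\infty$. An \define{eigenvector} with \define{eigenvalue} $\lambda$ is an element $e\notin M_\infty$ with $Te=e+\lambda$. Its ends form a pure pair of exponent $\lambda$. An eigenvector with nontrivial core plays the part of an eigenvector in a quotient space.

The following device is standard for topical maps \cite{GG}.

\begin{lemma}\label{lem:super}
Suppose the ends of $w$ are fixed by $T$, and $T^nw\preceq w+ns$ for some $n\ge1$. Then some $y$ with the same ends satisfies $Ty\preceq y+s$. In particular, such a $y$ with ends $(a,b)$ exists whenever $s>\lambda^+(a,b)$. The dual statements also hold.
\end{lemma}
\begin{proof}
Take $y=\bigwedge_{0\le j<n}(T^jw-js)$. Then $Ty-s\preceq\bigwedge_{1\le j\le n}(T^jw-js)\preceq y$. For the second statement take $w=U_{ab}$.
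\end{proof}

\begin{theorem}[Spectral theorem]\label{thm:spectral}
The spectral flag refines to a flag $p=b_0\prec\dots\prec b_l=q$ in which each pair $(b_{j-1},b_j)$ is the pair of ends of an eigenvector. Its eigenvalue is $\lambda_i$ when $a_{i-1}\preceq b_{j-1}\prec b_j\preceq a_i$.
\end{theorem}
\begin{proof}
Subdivide each $(a_{i-1},a_i)$ into as many pure pairs of exponent $\lambda_i$ as possible. Let $(a,b)$ be one of them, and shift $T$ so that its exponent is $0$. Take $u$ and $m$ from Lemma \ref{lem:reflect}, with $s=0$. By the strict inequality there, $m\ne b$. Also
\[
 0=\lambda^-(a,b)\le\lambda^-(m,b)\le\lambda^+(m,b)\le0,
\]
so $(m,b)$ is pure of exponent $0$.

We claim $m=a$. If not, then $(a,m)$ is not pure of exponent $0$, by maximality of the subdivision. Since $\lambda^+(a,m)\le0$, we get $\lambda^-(a,m)<0$. Cutting $(a,m)$ strictly between $\lambda^-(a,m)$ and $0$ gives a fixed $c$ with $a\preceq c\prec m$ and $\lambda^+(c,m)<0$. Choose $n$ with $T^nU_{cm}\preceq U_{cm}-1$, and put
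\[
 w_K=U_{cb}\wedge(u-K).
\]
This has ends $(c,b)$ and decreases to $U_{cm}$. Hence $T^nw_K\downarrow T^nU_{cm}\preceq U_{cb}-1$, and (R3) gives $T^nw_K\preceq U_{cb}$ for large $K$. Since $Tu\preceq u$, also $T^nw_K\preceq u-K$. So $T^nw_K\preceq w_K$, and Lemma \ref{lem:super} gives $y$ with ends $(c,b)$ and $Ty\preceq y$. Shift $y$ to lie above $D_{ab}$. By \eqref{eq:reflect}, every $z_k$ lies below $y$. Then $m=u^\flat\preceq c$, a contradiction.

Thus $u$ has ends $(a,b)$ and $Tu\preceq u$. By duality there is $v$ with ends $(a,b)$ and $Tv\succeq v$. Shift it so that $v\preceq u$. Then $T^nu$ decreases to a fixed point between $v$ and $u$, which is the required eigenvector.
\end{proof}

\subsection{A Min--Max Principle}\label{sec:minmax}

Let $\rho(a)$ be the height of the interval $[p,a]$ in $M_\infty$. List the spectrum with multiplicity by setting $\mu_k=\lambda_i$ for $\rho(a_{i-1})<k\le\rho(a_i)$.

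\begin{theorem}\label{thm:minmax}
For $1\le k\le\rho(q)$, with $x$ and $y$ ranging over the interval $[p,q]$ of $M$,
\begin{align*}
 \mu_k&=\sup\{s:\ Tx\succeq x+s\text{ for some $x$ with }x^\flat=p,\ \rho(x^\sharp)\ge k\}\\
 &=\inf\{s:\ Ty\preceq y+s\text{ for some $y$ with }y^\sharp=q,\ \rho(y^\flat)<k\}.
\end{align*}
Consequently, if an operator $T'$ also fixes $p$ and $q$, and $Tx\preceq T'x+\delta$ for all $x$, then $\mu_k(T)\le\mu_k(T')+\delta$.
\end{theorem}
\begin{proof}
Let $\mu_k=\lambda_i$. By \eqref{eq:exponents} and Lemma \ref{lem:super}, every $s<\lambda_i$ occurs in the first set, with $x$ having ends $(p,a_i)$. Likewise every $s>\lambda_i$ occurs in the second, with $y$ having ends $(a_{i-1},q)$.

Suppose $Tx\succeq x+s$ with $x^\flat=p$ and $s>\lambda_i$. As $x\preceq U_{pq}+C$, \eqref{eq:sandwich} gives
\[
 x\preceq a_{i-1}\vee\bigl(o+n(\lambda_i+\eps-s)\bigr)
\]
for large $n$. For small $\eps$ this forces $x\preceq a_{i-1}$, so $\rho(x^\sharp)<k$. Dually, $Ty\preceq y+s$ with $y^\sharp=q$ and $s<\lambda_i$ forces $y\succeq a_i$, so $\rho(y^\flat)\ge k$. The last assertion follows from the first formula.
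\end{proof}

\begin{example}
Let $\Delta$ be the Hodge Laplacian on the $k$-cochains $V$ of a sheaf of Euclidean spaces, and let $e^{-\Delta}$ act on $\Conv(V)$. The $\mu_j$ are the eigenvalues of $-\Delta$, with their usual multiplicities. If $H^k\ne0$, then $a_1$ is the space of harmonic cochains. So this notion of spectrum contains that of \cite{HG}.
\end{example}

\section{The Tarski Laplacian}

By \S\ref{sec:sheaves}, Theorems \ref{thm:MET}, \ref{thm:spectral} and \ref{thm:minmax} apply to $L_k$ and to $\Phi$ for every weighted sheaf and every $k$, with no further hypothesis. We now read off what they say about diffusion.

\subsection{Harmonic Flow}\label{sec:flow}

Let $x\in C^k(X;\F)$ and $x_n=\Phi^nx$. By continuity, $x_n$ decreases to the greatest element $x_*$ of $\TarH^k(X;\F)$ below $x$; compare \cite{GLNR}. The ends of $x_n$ follow the harmonic flow of $\F_\infty$. So for $n\ge h$ they are constant, equal to some $p\preceq q$ in $\TarH^k(X;\F_\infty)$. If $p=q$, the flow has terminated. Otherwise let $(a_i,\lambda_i)$ be the spectral data of $\Phi$ on $(p,q)$, and put $c=x_*^\sharp$.

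If $c=q$, then $[x_n:x_*]\to0$ by (R3). If $c\ne q$, part of the support disappears in the limit. Define the \define{relaxation time}
\[
 \tau(N)=\min\{n:\ x_n\preceq c\vee(o-N)\},
\]
which is finite by (R3). For convex stalks, this is the time needed to come within distance $e^{-N}$ of the span of the limit. Define the \define{spectral gap} as $\gamma=-\lambda_i$, where $i$ is least with $a_i\npreceq c$.

\begin{theorem}\label{thm:flow}
The spectral flag lies in $\TarH^k(X;\F_\infty)$, and $\lambda_1\le0$. Equality holds if and only if $x_*\ne p$. If $c\ne q$, then
\[
 \lim_{N\to\infty}N/\tau(N)=\gamma .
\]
\end{theorem}
\begin{proof}
The flag is fixed by $\Phi$, and $\lambda_1\le0$ because $\Phi\preceq\id$. If $\lambda_j<0$, the upper bound in \eqref{eq:sandwich} gives $x_*\preceq a_{j-1}$. In particular $\lambda_1<0$ implies $x_*=p$, and in all cases $c\preceq a_1$. If $\lambda_1=0$, Theorem \ref{thm:spectral} gives a fixed point with ends $(p,b_1)$. A shift of it lies below $x_h$, hence below $x_*$, so $x_*\ne p$.

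Suppose $c\ne q$. No $x_n$ lies below $c$, so $\tau(N)\to\infty$. For large $N$ and $n=\tau(N)$, the lower bound in \eqref{eq:sandwich} gives
\[
 a_i\wedge\bigl(o-n(\gamma+\eps)\bigr)\preceq c\vee(o-N).
\]
By Lemma \ref{lem:compare}(3), $N-n(\gamma+\eps)$ is bounded above. Hence $\limsup N/\tau(N)\le\gamma$, which settles the case $\gamma=0$. If $\gamma>0$, then $c=a_{i-1}$ by the first paragraph and the choice of $i$. The upper bound in \eqref{eq:sandwich} then gives $\tau(N)\le N/(\gamma-\eps)+1$ for $0<\eps<\gamma$ and large $N$.
\end{proof}

\begin{example}[Growth of sections on trees]
Let $F$ be any sheaf of Euclidean spaces on a finite graph, let $\F=\Conv(F)$, and start the flow at $o$. For $\xi\in F_v$, let $N_n(\xi)$ be the least supremum norm of a section extending $\xi$ over the ball of radius $n$ in the universal covering tree.

Unwinding the flow, $\xi\in(\Phi^no)_v$ exactly when $\xi$ extends, with norms at most $1$, over the tree of walks of length at most $n$ from $v$. That tree contains the ball and retracts onto it. Hence $(\Phi^no)_v=\{N_n\le1\}$, and \eqref{eq:sandwich} says that
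\[
 \tfrac1n\log N_n(\xi)\to-\lambda_i\qquad\text{for }\xi\in(a_i)_v\setminus(a_{i-1})_v .
\]
Vectors outside $q_v$ do not extend to large balls. Thus the optimal growth rates exist, take finitely many values, and are organized by a flag of global sections of $\Gr(F)$.
\end{example}

\subsection{Gossip}\label{sec:gossip}

Let $\Phi_1,\dots,\Phi_m$ be measurable harmonic flow maps on the same cochain lattice. For instance, they may come from the restrictions of one weighted sheaf to spanning subgraphs. Apply them in the order given by a stationary ergodic sequence in which each index has positive probability.

\begin{theorem}\label{thm:gossip}
This cocycle is integrable. Its invariant elements are the constant elements of the horizon that are fixed by every $\Phi_j$. Hence \eqref{eq:sandwich} holds with a nonrandom flag of common Tarski cohomology classes.
\end{theorem}
\begin{proof}
If $a$ is invariant, then $a\circ\theta\preceq a$. By finite height, $a(\theta^n\omega)$ is eventually constant. So $\Prob(a\circ\theta\ne a)=\lim_n\Prob(a\circ\theta^{n+1}\ne a\circ\theta^n)=0$. The $\sigma$-algebra is countably generated and separates points, so ergodicity makes $a$ constant. It is then fixed by each $\Phi_j$, and the converse is clear. Lemma \ref{lem:compare}(1), applied to the finitely many $\Phi_j$, gives a constant $W$.
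\end{proof}

Every index occurs infinitely often, so the ends of any orbit reach common fixed points in finite time. The theorem therefore describes every initial cochain.

\subsection{Delay Operators}\label{sec:delay}

Let $\Lambda$ be any lattice of finite height $h$, let $f:\Lambda^m\to\Lambda$ be order-preserving, and let $w_1,\dots,w_m\in[-W,W]$, where $W>0$ is a constant. By Example \ref{ex:fil}, the formula
\[
 (Tx)(t)=f\bigl(x(t-w_1),\dots,x(t-w_m)\bigr)
\]
defines an operator on $\Fil(\Lambda)$, which we call a \define{delay operator}. For fixed points $p\prec q$ in $\Lambda$, the \define{front} $D_{pq}$ equals $q$ for $t\le0$ and $p$ for $t>0$. Here the error in \eqref{eq:sandwich} is bounded.

\begin{theorem}\label{thm:delay}
Each $\lambda_i$ is an average of at most $h$ of the delays $w_j$, with repetition allowed. For every $n\ge0$,
\begin{align*}
 (T^nD_{pq})(t)&\succeq a_i&&\text{if }t\le n\lambda_i-2hW,\\
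 (T^nD_{pq})(t)&\preceq a_{i-1}&&\text{if }t>n\lambda_i+2hW .
\end{align*}
\end{theorem}
\begin{proof}
Take an eigenvector $e$ with eigenvalue $\lambda_i$. Its set $J$ of jumps has between $1$ and $h$ elements. The function $Te=e+\lambda_i$ can jump only at points $t'+w_j$ with $t'\in J$. So for each $t\in J$ there are $t'\in J$ and $j$ with $t+\lambda_i=t'+w_j$. Summing around a cycle of the map $t\mapsto t'$ proves the first claim. In particular $|\lambda_i|\le W$.

For the upper bound it suffices to find $y$ with ends $(a_{i-1},q)$, all jumps in $[0,2hW]$, and $Ty\preceq y+\lambda_i$. For then $D_{pq}\preceq y$, and so $T^nD_{pq}\preceq y+n\lambda_i$. If $\lambda_i=W$, the front $D_{a_{i-1}q}$ works. Otherwise, for each $s\in(\lambda_i,W]$, Lemma \ref{lem:super} gives $y$ with the required ends and
\begin{equation}\label{eq:local}
 f\bigl(y(t-w_1),\dots,y(t-w_m)\bigr)\preceq y(t-s)\qquad\text{for all }t.
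\end{equation}
This condition reads $y$ only on $[t-W,t+W]$. If consecutive jumps of $y$ are more than $2W$ apart, shorten the step between them to length $2W$. No new pattern appears on any closed interval of length $2W$, so \eqref{eq:local} survives. After a translation, all jumps lie in $[0,2hW]$.

Do this for a sequence $s_\nu\downarrow\lambda_i$, obtaining $y_\nu$ with jumps $t^\nu_1<\dots<t^\nu_l$. Pass to a subsequence along which $l$ is constant, the jumps converge, and the numbers $t^\nu_k+w_j$ and $t^\nu_k+s_\nu$ keep the same relative order, including ties. The validity of \eqref{eq:local} depends only on this order and on the successive values of $y$. So we may replace the values of each $y_\nu$ by those of $y_1$, keeping its jumps. Let $y$ have these values and the limiting jumps, some of which may merge. For every $\delta>0$ we have $y-\delta\preceq y_\nu\preceq y+\delta$ for large $\nu$. Hence $Ty\preceq y+\lambda_i$.

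The lower bound is proved in the same way, using $v$ with ends $(p,a_i)$, all jumps in $[-2hW,0]$, and $Tv\succeq v+\lambda_i$.
\end{proof}

Rounding, as done for mean-payoff games in \cite{ZP}, now computes the spectrum without any search through $\Lambda$, which may be infinite.

\begin{corollary}
If the delays are integers, the eigenvalues are rational with denominators at most $h$. The spectrum and flag can be read from $T^nD_{pq}$ for any $n>4h^3W$.
\end{corollary}
\begin{proof}
Distinct fractions with denominators at most $h$ differ by at least $h^{-2}$. So the intervals of radius $2hW$ about the points $n\lambda_i$ are disjoint. Each contains a jump, and between them the function takes the values $a_i$. For each jump $t$, round $t/n$ to the nearest such fraction.
\end{proof}

\subsection{Periodic Networks}\label{sec:periodic}

Finally let $\F$ be an ordinary lattice sheaf, as in \cite{GR}, on a finite simple graph $X$. Assume that its stalks have finite height, and let $h$ be the height of $\Lambda=C^0(X;\F)$. A real $1$-cochain $w$, with $w_{uv}=-w_{vu}$, defines a delay operator
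\[
 (\Phi_wx)_v(t)=x_v(t)\wedge\bigwedge_{e=uv}(\F_{v\fc e})^\bullet(\F_{u\fc e})_\bullet\,x_u(t-w_{uv}).
\]
This is the harmonic flow of the weighted sheaf with stalks $\Fil(\F_\sigma)$ in which $\F_{u\fc e}$ is shifted by $w_{uv}/2$. Its fixed points in $\Lambda$ are the global sections of $\F$. Choose sections $p\prec q$, for instance the least and the greatest, and let $\mu_k(w)$ be the spectrum on $(p,q)$.

\begin{corollary}\label{cor:bands}
Each $\mu_k$ descends to a function $H^1(X;\R)\to(-\infty,0]$. It is continuous, positively homogeneous, and piecewise linear with rational coefficients.
\end{corollary}
\begin{proof}
Adding a coboundary to $w$ conjugates $\Phi_w$ by a vertexwise shift. This fixes the horizon, so it does not affect the formulas of Theorem \ref{thm:minmax}. Rescaling $t$ gives homogeneity. Since $\Phi_wx\preceq\Phi_{w'}x+\|w-w'\|_\infty$, the same theorem gives continuity. By Theorem \ref{thm:delay}, $\mu_k(w)$ always equals one of finitely many rational linear forms in $w$. By continuity it equals a single form on each chamber where these forms take distinct values.
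\end{proof}

If $w$ is integral, restricting $t$ to $\mathbb Z$ turns $\Phi_w$ into the unweighted harmonic flow of the pullback of $\F$ to the infinite cyclic cover defined by $w$. Start with $q$ on the sheets $t\le0$ and $p$ on the sheets $t>0$. By Theorem \ref{thm:delay}, this front splits into bands that carry the sections $a_i$, separated by interfaces of bounded width moving at speeds $\lambda_i$. Let $\kappa(N)$ be the number of iterations needed for all sheets $t>-N$ to reach their final values.

\begin{corollary}\label{cor:count}
Let $w$ be integral and $W=\max\{1,\|w\|_\infty\}$. If the spectrum is $\{0\}$, the flow terminates on the whole cover. Otherwise let $-\gamma$ be the largest negative eigenvalue. Then $\gamma$ is rational with denominator at most $h$, and for all large $N$,
\[
 |\gamma\,\kappa(N)-N|\le(2h+1)W .
\]
\end{corollary}
\begin{proof}
The sheets $t>0$ never change. The finitely many sheets $-2hW<t\le0$ reach their final values after some number $n_0$ of iterations. If the spectrum is $\{0\}$, the remaining sheets keep the value $q$, by Theorem \ref{thm:delay}.

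Otherwise write $-\gamma=\lambda_i$, so that either $i=1$ or $\lambda_{i-1}=0$. By Theorem \ref{thm:delay}, each sheet $t\le-2hW$ stays above $a_{i-1}$, and equals it once $t>-n\gamma+2hW$. Hence $\kappa(N)\le\max\{n_0,\lceil(N+2hW)/\gamma\rceil\}$. On the other hand, sheet $1-N$ still lies above $a_i$ as long as $1-N\le-n\gamma-2hW$. Hence $\gamma\,\kappa(N)>N-1-2hW$. Both $\gamma$ and $1$ are at most $W$, and the claim follows.
\end{proof}

\begin{example}
Take the constant sheaf $\{\bot,\top\}$ on a connected graph. It has only two sections, so there is one eigenvalue. By Theorem \ref{thm:minmax} it equals $-\min_\phi\|w-\delta\phi\|_\infty$, the negative of the $\ell^\infty$ norm of the class $[w]$. On a cycle with $h$ vertices, a generator of $H^1(X;\mathbb Z)$ gives $\gamma=1/h$. So the bound on denominators is attained.
\end{example}

\section{Summary}\label{sec:summary}

Table \ref{table} lists the meaning of the spectrum in each setting. In the two sheaf-theoretic rows, the Tarski cohomology of \cite{GR} lives on the horizon, and the spectrum selects a flag in it according to rate of decay. The iteration counts obtained are asymptotic in the depth $N$; we do not address the exact stopping time of an individual finite unweighted network.

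\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
lattice & operator & spectral flag & eigenvalues\\
\hline\hline
$[-\infty,\infty]^d$ & topical (cf.\ \cite{BM}) & sets of coordinates & cycle times\\
\hline
$\Conv(V)$ & linear (cf.\ \cite{Ose}) & fast subspaces & Lyapunov exponents\\
\hline
$\Conv(V)$ & nonlinear & invariant subspaces & growth of widths\\
\hline
$C^k(X;\F)$ & harmonic flow & in $\TarH^k(X;\F_\infty)$ & decay rates\\
\hline
$\Fil(C^0(X;\F))$ & $\Phi_w$ & global sections & front speeds\\
\hline
\end{tabular}
\caption{Instances of Theorem \ref{thm:MET}.}
\label{table}
\end{table}

\end{document}
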